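\documentclass[preprint,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\nb}{\bar n}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{Tunneling, losses and revivals in optical lattices at large filling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The master equation for atoms in a lossy optical lattice is exactly solvable when the wells are isolated. We solve it in the presence of tunneling, and of one, two and three body losses, in the limit of a large number $\nb$ of atoms per well. We obtain all correlation functions of a superfluid initial state, with a proven error bound that does not depend on the number of wells and holds for times as long as any fixed power of $\nb$. Tunneling enters through the single variable $\tau=4J^2\sqrt{\nb}\,t/(\hbar U)$. The revivals survive for $J/U\ll\nb^{-1/4}$ and disappear above this scale. Their height is an explicit function of $\tau$, whose decay begins as $\tau^{1/3}$.
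\end{abstract}

\maketitle

\section{Introduction}

A condensate suddenly divided among the wells of a deep optical lattice loses its interference pattern and later recovers it \cite{greiner}. These collapses and revivals serve as a precise probe of interactions \cite{will}, and arrays with hundreds of atoms per well are also available \cite{orzel,esteve}. Two processes limit the revivals: atoms are lost, and atoms tunnel. Paw{\l}owski and Rz\k{a}\.zewski \cite{pr} solved the master equation with one body losses exactly, for any number of wells, but with the tunneling set to zero. With tunneling the wells form a coupled many-body system. The results on its revivals known to us are perturbative, numerical, of mean-field type, or restricted to a few wells.

In this paper we restore the tunneling and solve the master equation in the limit of large filling. The solution covers all correlation functions, lattices of any size and dimension, and many body losses. It is not a low order expansion, since it follows the revivals until they are completely destroyed. We use it to find the largest tunneling that the revivals tolerate and the law by which they decay. We then apply it to the cat-like state expected at half of the revival time.

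\section{Model}

We consider $K\ge2$ wells forming a connected graph $\Lambda$, in which at most $C_0\xi^d$ sites lie within distance $\xi\ge1$ of any given site. Chains, square lattices and cubic lattices all qualify. In units $\hbar=U=1$ the master equation reads
\begin{align}
\partial_t\rho&=-i[H,\rho]+\sum_{j}\sum_{m=1}^3 2\gamma_m\,\mathcal D[a_j^m]\rho,\qquad
\mathcal D[L]\rho=L\rho L^\dagger-\tfrac12\{L^\dagger L,\rho\},\label{master}\\
H&=H_0-J\sum_{\langle jk\rangle}(a_j^\dagger a_k+a_k^\dagger a_j),\qquad H_0=\tfrac12\sum_j n_j(n_j-1).
\end{align}
For $J=\gamma_2=\gamma_3=0$ this is the equation of \cite{pr}, apart from an energy proportional to the atom number $N$, which does not affect our observables. The revival time is $t_{rev}=2\pi$. The rates of loss events in a well with $\nb$ atoms are, to leading order,
\[
\kappa_m=2\gamma_m\nb^m,\qquad \kappa=\kappa_1+\kappa_2+\kappa_3 .
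\]

We regard the Fock space as a subspace of $\ell^2(\mathbb Z^\Lambda)$. The unitary shifts are $T_{\bm u}|\bm n\rangle=|\bm n+\bm u\rangle$, and $\bm e_j$ are the unit vectors. Two initial states are of main interest:
\begin{itemize}
\item the superfluid state $\propto(\sum_ja_j^\dagger)^N|0\rangle$, with $N=K\nb$;
\item the product of coherent states of amplitude $\sqrt{\nb}$.
\end{itemize}
Our solution holds for every initial state $\rho_0$, pure or mixed, with three properties:
\begin{itemize}
\item[(P1)] $\langle|n_j-\nb|^h\rangle_0\le C_h\nb^{h/2}$ for all $j$ and $h$.
\item[(P2)] For each set $Y$ of sites, any prescribed values of the differences $n_j-n_k$, $j,k\in Y$, have probability at most $C_{|Y|}\nb^{-(|Y|-1)/2}$.
\item[(P3)] $\langle(T_{\bm e_j-\bm e_k}-1)^\dagger(T_{\bm e_j-\bm e_k}-1)\rangle_0\le C/\nb$ for all $j,k$.
\end{itemize}

Both states above have these properties, with constants independent of $K$. Property (P1) is standard for binomial and Poisson laws. For the coherent state (P2) holds because no Poisson probability exceeds $C\nb^{-1/2}$. The superfluid distribution is the Poisson one conditioned on $N$. By Stirling's formula its marginal on $Y\ne\Lambda$ exceeds the Poisson marginal at most by the factor $C\sqrt{K/(K-|Y|)}\le C\sqrt{|Y|+1}$. For $Y=\Lambda$ the differences fix the configuration, whose probability is at most $C\sqrt{K\nb}\,(C\nb^{-1/2})^K$. Finally, in both states the left side of (P3) equals
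\[
\big\langle\big(\sqrt{n_j/(n_k+1)}-1\big)^2\big\rangle_0+\mathrm{Prob}(n_k=0),
\]
which is $O(1/\nb)$ by (P1).

\section{Correlation functions}

We study the normally ordered correlation functions of order $R$,
\begin{equation}
G(t)=\nb^{-R}\Big\langle\prod_j(a_j^\dagger)^{r_j}\prod_ja_j^{l_j}\Big\rangle_t,\qquad \sum_jr_j=\sum_jl_j=R .
\end{equation}
The set $X$ of sites appearing in the product is arbitrary. Up to an amplitude close to one, the observable is the shift by $\bm v=\bm r-\bm l$. For isolated wells a shift $\bm u$ with $\sum_ju_j=0$ oscillates at the frequency
\[
\omega_{\bm u}(\bm n)=H_0(\bm n+\bm u)-H_0(\bm n)=\bm u\cdot\bm n+\tfrac12|\bm u|^2 .
\]

The role of tunneling can be guessed as follows. Neighboring occupations typically differ by $\sqrt{\nb}$, so a hop is off resonance. It adds to the energy the second order term $2J^2\nb^2/(n_j-n_k)^2$. The gradient of this energy shifts the frequency, and in time $t$ it produces the phase $-\tau\Phi_{\bm v}(\bm x)$, where
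\begin{equation}
\tau=4J^2\sqrt{\nb}\,t,\qquad x_j=\frac{n_j-\nb}{\sqrt{\nb}},\qquad
\Phi_{\bm v}(\bm x)=\sum_{\langle jk\rangle}\frac{v_j-v_k}{(x_j-x_k)^3}.
\end{equation}
Terms with a vanishing denominator are set to zero.

This argument is not a proof. For $J\gg\nb^{-1/2}$ the matrix element $J\nb$ is much larger than the energy denominator. Moreover, a large lattice always contains resonant bonds, and their influence could spread. In the appendix we control both effects and prove the following result.

\emph{Fix the order $R$ and a number $0<\epsilon\le1/6$. There are constants $c>0$ and $C$ such that, for large $\nb$ and for}
\begin{equation}
0\le J\le\nb^{-\epsilon},\qquad 0\le t\le\nb^{1/\epsilon},\qquad \kappa(1+t)\le\nb^{c},\label{regime}
\end{equation}
\emph{the solution of Eq.~\eqref{master} satisfies}
\begin{equation}
\Big|\,G(t)-\Theta_{\bm v}(t)\,\big\langle e^{\,it\omega_{\bm v}(\bm n)-i\tau\Phi_{\bm v}(\bm x)}\big\rangle_0\Big|\le C\nb^{-c},\label{main}
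\end{equation}
\emph{where}
\begin{equation}
\Theta_{\bm v}(t)=\exp\Big[-\sum_{j,m}\kappa_m\int_0^t\big(1-e^{-imv_js}\big)\,ds\Big].\label{theta}
\end{equation}
\emph{The constants depend only on $R$, $\epsilon$, $C_0$, $d$ and the constants in (P1)--(P3). In particular they do not depend on $K$.}

The average in \eqref{main} is taken over the initial occupations of $X$ and its neighbors only. The thermodynamic limit may be taken before $\nb\to\infty$. The condition on $\kappa$ allows a growing number of loss events per well, while a few are already enough to remove a revival.

At $J=0$ formula \eqref{main} is the large filling form of the known solutions for isolated wells \cite{milburn,pr,spehner}, and \eqref{theta} is the loss factor of the kind derived by Sinatra and Castin \cite{sinatra}. Later exact solutions allow gain and density couplings, but no tunneling \cite{mcdonald}. The construction of \cite{torres} applies to any lossy system, but it needs the eigenstates of the effective many-body Hamiltonian as an input.

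The closest work on revivals with tunneling is that of Fischer and Sch\"utzhold \cite{fischer}, who treated the first revival of a lossless lattice to order $J^2$. Mean-field and numerical studies are found in \cite{wolf,schachenmayer}. Perturbative and semiclassical theories exist for the double well \cite{dimer,schlagheck,graefe}, and the extension to more degrees of freedom is raised as a question in \cite{schlagheck}.

Our change of basis, and the idea that multiple resonances are rare, come from the theory of asymptotic localization \cite{deroeck,bols}, which builds on \cite{nekhoroshev}. Those theorems bound energy transport in thermal states of closed chains. Here we need the phase of a dissipative system far from equilibrium.

\section{Decoherence}

In this section the initial state is the superfluid or the coherent state. Let $\bm v\ne0$ have $n_{\bm v}$ nonzero components, and let $t$ be a revival time, meaning that all $tv_j$ are multiples of $2\pi$. Then $\Theta_{\bm v}=e^{-n_{\bm v}\kappa t}$. We also have $e^{it\omega_{\bm v}}=1$, because the squares of integers with zero sum add up to an even number. We claim that, uniformly in the range \eqref{regime},
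\begin{equation}
G(t)=e^{-n_{\bm v}\kappa t}\,\mathbb E\,e^{-i\tau\Phi_{\bm v}(\bm x)}+o(1),\label{revival}
\end{equation}
where $\mathbb E$ is the average over independent standard Gaussian variables $x_j$.

First let $\tau\le\nb^{1/12}$. We smoothly remove the regions $|x_j-x_k|\le\delta$ on the bonds touching $X$. This costs $O(\delta)$ and leaves a function with third derivatives $O((1+\tau)^3\delta^{-12})$. In both states the vector of differences $x_j-x_k$ is a sum of independent contributions and has exactly the Gaussian covariance. Lindeberg's replacement bound then gives the error $O(\nb^{-1/2}(1+\tau)^3\delta^{-12})$. The choice $\delta=\nb^{-1/52}$ makes both errors small.

For $\tau>\nb^{1/12}$, Appendix~\ref{a:phase} shows that $G(t)$ is small. The Gaussian average is small too, by the Riemann--Lebesgue lemma, since a nonconstant rational function of Gaussian variables has a density. This proves \eqref{revival}.

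\subsection{First order correlation function}

Take two sites at distance at least three, each with $z$ neighbors. Their contributions to $\Phi_{\bm v}$ are independent, and $\langle n_j\rangle_t/\nb\to1$ by \eqref{main}. With the units restored, the height of the $h$th revival is
\begin{equation}
g^1(h\,t_{rev})=e^{-2\kappa h t_{rev}}F_z(\tau)^2+o(1),\qquad \tau=8\pi h\Big(\frac JU\Big)^2\sqrt{\nb},\label{g1}
\end{equation}
where, with $\phi$ the standard Gaussian density,
\begin{equation}
F_z(\tau)=\int dx\,\phi(x)\Big[\int du\,\phi(x+u)\,e^{i\tau/u^3}\Big]^z .
\end{equation}
The function $F_z$ is real by symmetry.

For small $\tau$ we write $F_z=\mathbb E\prod_{b}(1-\xi_b)$, with $\xi_b=1-e^{i\tau/u_b^3}$. Here $u_b$ is the difference of $x$ across the bond $b$, and $|\xi_b|\le\min(2,\tau/|u_b|^3)$. Two such differences have a bounded joint density, so $\mathbb E|\xi_b\xi_{b'}|=O(\tau^{2/3})$ for $b\ne b'$. A single one has the density $e^{-u^2/4}/(2\sqrt\pi)$, and
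\[
\int_{-\infty}^{\infty}\big[1-\cos(\tau/u^3)\big]\,du=\sqrt3\,\Gamma(2/3)\,\tau^{1/3}.
\]
Replacing the density by its value at zero costs $O(\tau)$. Hence
\begin{equation}
F_z(\tau)=1-zc_*\tau^{1/3}+O(\tau^{2/3}),\qquad c_*=\frac{\sqrt3\,\Gamma(2/3)}{2\sqrt\pi}\approx0.66 .\label{small}
\end{equation}
The cube root is the probability that a bond is close enough to resonance to have lost its phase.

For large $\tau$ we use the fact that the inner integral has modulus at most one, and keep only one of its $z$ copies. We rotate its two half-lines to $u=re^{-i\pi/6}$ and $u=-re^{i\pi/6}$, on which $|e^{i\tau/u^3}|=e^{-\tau/r^3}$. Taking moduli and integrating over $x$ gives
\begin{equation}
|F_z(\tau)|\le\frac1{\sqrt\pi}\int_0^\infty e^{-r^2/16-\tau/r^3}dr\le2\sqrt2\,e^{-\tau^{2/5}/8}.\label{large}
\end{equation}
The last step uses $r^2/32+\tau/r^3\ge\tau^{2/5}/8$.

Equations \eqref{g1}--\eqref{large} locate the threshold. Without losses the first revival is complete for $J/U\ll\nb^{-1/4}$, and it is absent for $\nb^{-1/4}\ll J/U\le\nb^{-\epsilon}$. Below the threshold about $(U/J)^2\nb^{-1/2}$ revivals can be seen. At the threshold the tunneling matrix element already exceeds the typical detuning by the factor $\nb^{1/4}$.

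The second order formula of \cite{fischer} gives a damping of order $(J/U)^2/\nb$ at large filling, which decreases with $\nb$. It therefore cannot be extrapolated to this regime, where raising the filling at fixed $J/U$ eventually destroys the revival.

\section{Half of the revival time}

It is shown in \cite{pr} that the Q-function of a single well of the superfluid state never develops the two peaks of a Schr\"odinger cat. In a double well such peaks are known to appear in the relative phase \cite{ferrini}. We can now follow them in a lattice with tunneling.

Take the two sites of the previous section, $\bm v=h(\bm e_j-\bm e_k)$ with $h\ge1$, and $t=t_{rev}/2$. For even $h$, Eq.~\eqref{revival} applies. For odd $h$, shift $\bm n$ by $\bm e_j-\bm e_o$, where $o$ is a third site. This reverses the sign of $e^{it\omega_{\bm v}}$. By (P3) it changes the distribution by $O(\nb^{-1/2})$, and for $\tau\le\nb^{1/12}$ it changes $\tau\Phi_{\bm v}$ by $o(1)$ in probability. Larger $\tau$ is covered by Appendix~\ref{a:phase}. Thus
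\begin{equation}
\nb^{-h}\big\langle(a_j^\dagger)^ha_k^h\big\rangle=o(1)+
\begin{cases}e^{-2\kappa t}F_z(h\tau)^2,&h\text{ even},\\0,&h\text{ odd}.\end{cases}
\end{equation}

In the limit these numbers are the Fourier coefficients of the distribution of the relative phase. It has two equal peaks, at $0$ and $\pi$, also when the atom number is fixed. Losses move weight into a flat background, whereas tunneling broadens the peaks and erases them for $\tau\gg1$. These moments do not test the coherence between the two peaks.

\section{Conclusions}

Our main result is formula \eqref{main}, which solves the master equation with tunneling and losses at large filling, uniformly in the size of the lattice. At the revivals the two sources of damping factorize. Tunneling becomes important at $J/U\sim\nb^{-1/4}$, and the damping it causes is not analytic in $J$.

The formula is asymptotic. We have not optimized the exponent $c$, and the proof gives no useful error bound for a few atoms per well. It does not cover the Mott initial state, which violates (P2) and (P3).

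\appendix
\section{Derivation of the solution}

We fix a small $\eta>0$ and put
\[
w=\nb^{1/2-\eta},\qquad y=\nb^{1/2+\eta},\qquad \mu=J\nb/w^2\le\nb^{-\epsilon+2\eta}.
\]
We take $c\le\eta/8$. Later we choose an order $p$ of the expansion, and after it an integer $q$. Constants $C$ may depend on $\eta,p,q$.

A quantity is \emph{polynomial} if it is bounded by a power of $\nb$ whose exponent does not depend on $p$ and $q$. It is \emph{negligible} if it can be made smaller than any prescribed power of $1/\nb$ by the choice of $p$ and $q$. We may assume that the initial atom number is bounded. No estimate depends on this bound, so it can be removed at the end.

\subsection{Reduction to a polynomial number of wells}

We combine a moment bound, a truncation and a light cone, as is usual for lattice bosons \cite{schuch,kuwahara}. Fix a site $o$ and set
\[
\lambda=\nb^{1/\epsilon},\qquad\theta_j=e^{-\mathrm{dist}(o,j)/\lambda},\qquad M=1+\sum_j\theta_jn_j .
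\]
Since $\sum_j\theta_j\le C\lambda^d$, property (P1) gives $\langle M^h\rangle_0\le C(\nb\lambda^d)^h$ for each integer $h$.

Losses only decrease $\langle M^h\rangle$. A hop along the bond $jk$ has amplitude at most $n_j+n_k$ and changes $M^h$ by at most $C\theta_jM^{h-1}/\lambda$. The absolute row sums of the Hermitian matrix $i[H,M^h]$ are thus at most $CM^h/\lambda$, so $i[H,M^h]\le CM^h/\lambda$. Gronwall's lemma gives
\[
\langle n_o^h\rangle_s\le C(\nb\lambda^d)^h\qquad(s\le\lambda).
\]
Therefore an occupation reaches $Q=\nb^2\lambda^d$ with negligible probability. The same is true for the evolution on any subgraph.

Let $\Lambda'$ consist of the sites within distance $\xi=\nb\lambda Q^3$ of $X$. On $\Lambda'$ and its neighbors we truncate the occupations at $Q$, in the generator, the initial state and the observable. By Duhamel's formula and the Cauchy--Schwarz inequality, this changes $G$ negligibly. The local terms of the generator in this region now have norms at most $CQ^3$.

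We use the Lieb--Robinson bound for Lindblad equations \cite{poulin,barthel}. On a graph of bounded degree, let the site and bond terms have norms at most $g$. If $O_1,O_2$ act on boundedly many sites at distance $\xi$, then
\[
\|[O_1,O_2(s)]\|\le C\|O_1\|\|O_2\|e^{Cgs-\xi}.
\]
Here $gs\le C\xi/\nb$. By Duhamel's formula, cutting the bonds that leave $\Lambda'$ changes $G$ by an exponentially small amount. We then undo the truncation of the dynamics inside $\Lambda'$.

The reduced initial state still obeys (P1)--(P3). From now on $K$ is polynomial, and so is the norm of the truncated observable.

\subsection{The dressed basis}

A \emph{term of size $s$} is an operator $T_{\bm u}f(\bm n)$ involving boundedly many sites, with $\bm u$ bounded and with $f$ a smooth function of real arguments obeying $|\partial^\alpha f|\le C_\alpha s\,w^{-|\alpha|}$. A \emph{local} operator is a sum of boundedly many terms. An \emph{extensive} operator is a sum of number conserving terms on connected sets, with boundedly many terms at each site. We have
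\[
[T_{\bm u}f,T_{\bm u'}f']=T_{\bm u+\bm u'}\big[f(\bm n+\bm u')f'(\bm n)-f'(\bm n+\bm u)f(\bm n)\big].
\]
Hence the commutator of an extensive operator of size $s$ with an extensive (local) operator of size $s'$ is extensive (local) of size $ss'/w$.

Let $\beta$ be smooth, supported in $[1/4,2]$, and equal to the square root on $[1/2,3/2]$. Put $b_j=T_{-\bm e_j}\beta(n_j/\nb)$. The \emph{cutoff equation} is \eqref{master} with $a_j$ replaced by $\sqrt{\nb}\,b_j$ in the tunneling and loss terms. Its Hamiltonian is $H_c=H_0+V$, where $V$ is extensive of size $w^2\mu$.

Choose a smooth even function $0\le\chi\le1$, equal to one on $[-1,1]$ and to zero outside $[-2,2]$. For a Hermitian extensive operator $P=\sum T_{\bm u}f$ define
\[
Z(P)=\sum T_{\bm u}f\,\chi(\omega_{\bm u}/w),\qquad S(P)=\sum T_{\bm u}f\,\frac{1-\chi(\omega_{\bm u}/w)}{\omega_{\bm u}} .
\]
Then $Z(P)$ is Hermitian, $S(P)$ is anti-Hermitian, and $[S(P),H_0]=Z(P)-P$.

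Start from $P_1=V$. Suppose the Hamiltonian has been brought to the form $H_0+Z_1+\dots+Z_{h-1}+P_h$, with $P_h$ of size $w^2\mu^h$. Conjugate it by $e^{S_h}$, where $S_h=S(P_h)$ has size $w\mu^h$, and apply Taylor's formula of order $p$. The operator $P_h$ is replaced by $Z_h=Z(P_h)$. The other new terms form $P_{h+1}$, of size $w^2\mu^{h+1}$. Since $e^{S_h}$ is unitary, the Taylor remainder has norm $O(Kw^2\mu^p)$. With $W=e^{S_{p-1}}\cdots e^{S_1}$ we obtain
\begin{equation}
WH_cW^\dagger=H_0+D(\bm n)+Z+O(Kw^2\mu^p).\label{nf}
\end{equation}
Here $D$ is the diagonal part of $\sum Z_h$, which we take real, and $Z$ is the rest.

We call a \emph{move} any nonzero integer vector with zero sum whose $1$-norm and support diameter are at most $\ell$. The constant $\ell$ is chosen so that all shifts in $Z$ and $S_h$ are moves. A term $T_{\bm u}f$ of $Z$ vanishes unless $|\bm u\cdot\bm n|\le3w$.

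The second order part of $P_2$ is $\frac12[S_1,V+Z_1]$. Its diagonal comes from opposite hops on one bond. Thus $D=\sum_{\langle jk\rangle}D_{jk}(n_j,n_k)+D'$, with $D'$ extensive of size $w^2\mu^3$. If $|n_j-n_k|\ge3w$ and both occupations are within $\nb/4$ of $\nb$, then
\begin{equation}
D_{jk}=-\frac{J^2(n_j+1)n_k}{n_j-n_k+1}-\frac{J^2(n_k+1)n_j}{n_k-n_j+1}=J^2\frac{n_j(n_j+1)+n_k(n_k+1)}{(n_j-n_k)^2-1}.\label{djk}
\end{equation}

The same Taylor expansion gives, for a local $B$ of size one,
\begin{equation}
WBW^\dagger=B+B'+O(\mu^p),\label{loc}
\end{equation}
and likewise for $W^\dagger BW$. The operator $B'$ is local of size $\mu$ and lives within a bounded distance of $B$. It is Hermitian or number conserving whenever $B$ is. If $B=f(\bm n)$, the coefficients of $B'$ vanish outside a bounded neighborhood of the support of $f$.

Let $L_{jm}$ be the operator $B+B'$ for $B=b_j^m$. After conjugation by $W$, the cutoff generator differs negligibly in norm from the generator of
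\begin{equation}
\partial_s\sigma=-i[H_0+D+Z,\sigma]+\sum_{j,m}\kappa_m\mathcal D[L_{jm}]\sigma .\label{eff}
\end{equation}
Both are of Lindblad form, so their solutions stay negligibly close in trace norm.

\subsection{The dressed initial state}

Put $\tilde\rho=W\rho_0W^\dagger$. We need estimates of rare events and of local averages in this state.

\emph{Rare events.} Take $q$ linearly independent moves and a constant $A$. The union $Y$ of their supports has at most $q\ell$ sites. By (P1) we may assume that all differences of occupations in $Y$ are below $\nb^{1/2+\eta/(2\ell)}$. The conditions $|\bm u\cdot\bm n|\le3Aw$ for the $q$ moves leave $O(w^q)$ values for a suitable choice of $q$ differences, once the others are fixed. By (P2) these conditions have probability $O(\nb^{-q\eta/2})$ in $\rho_0$.

Now apply \eqref{loc} to $\prod_{\bm u}\chi(\bm u\cdot\bm n/Aw)$, and bound each term by the Cauchy--Schwarz inequality. This gives
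\begin{equation}
\mathrm{Prob}_{\tilde\rho}\big(|\bm u\cdot\bm n|\le Aw\text{ for all $q$ moves}\big)\le C\nb^{-q\eta/4}+C\mu^p .\label{rare}
\end{equation}
The same argument applies to $1-\chi((n_j-\nb)/2y')$ with $y'\ge y$, in any state. If $|n_j-\nb|>y'$ has negligible probability in one of the two bases, then $|n_j-\nb|>4y'$ has negligible probability in the other.

\emph{Local averages.} Let $g(\bm n)$ depend on a bounded set $Y$ of sites, with $|g|\le1$. No smoothness is assumed. We show that
\begin{equation}
|\Tr\,g(\tilde\rho-\rho_0)|\le C(\sqrt\mu+1/w).\label{tv}
\end{equation}
Write $\psi=\rho_0^{1/2}$ and $\tilde\psi=W\psi$. Let $\simeq$ denote equality up to $O(1/w)$ in the Hilbert--Schmidt norm, and take $p$ so large that $\mu^p\le1/w$.

By (P3), a number conserving term of size one obeys $T_{\bm u}f\psi\simeq f\psi$ and $(T_{\bm u}f)^\dagger\psi\simeq f^*\psi$. Let $B$ be local, Hermitian, number conserving and of size one. Then \eqref{loc} gives $W^\dagger BW\psi\simeq f\psi$, with $f$ a real diagonal term of size one. Using \eqref{loc} again,
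\[
B\tilde\psi\simeq WfW^\dagger\tilde\psi\simeq f\tilde\psi+B'\tilde\psi ,
\]
where $B'$ is of the same kind as $B$ but has size $\mu$. After $p$ iterations we get $B\tilde\psi\simeq f_B\tilde\psi$, with $f_B$ real, diagonal and of size one.

Apply this to the Hermitian and anti-Hermitian parts of $T=T_{\bm e_j-\bm e_k}$. We find a diagonal term $f$ with $T\tilde\psi\simeq f\tilde\psi$ and $T^\dagger\tilde\psi\simeq f^*\tilde\psi$. Consequently
\[
\tilde\psi=T^\dagger T\tilde\psi\simeq T^\dagger f\tilde\psi\simeq fT^\dagger\tilde\psi\simeq|f|^2\tilde\psi .
\]
It follows that $\Tr\,T^\dagger gT\tilde\rho=\Tr\,g|f|^2\tilde\rho+O(1/w)=\Tr\,g\tilde\rho+O(1/w)$. So a unit shift of $g$ costs $O(1/w)$ in the state $\tilde\rho$. By (P3) the same is true in $\rho_0$.

Choose a site $o$, outside $Y$ if possible. Let $\bar g$ be the average of $g$ over the shifts $\sum_{j\in Y\setminus\{o\}}u_j(\bm e_j-\bm e_o)$ with $0\le u_j<I$. Replacing $g$ by $\bar g$ costs $O(I/w)$ in both states. A move changes $\bar g$ by $O(1/I)$, so
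\[
\|W^\dagger\bar gW-\bar g\|\le\sum_h\|[S_h,\bar g]\|\le Cw\mu/I .
\]
The choice $I=\lceil w\sqrt\mu\,\rceil$ proves \eqref{tv}. For $\mu=0$ there is nothing to prove.

\subsection{Frozen occupations}

\emph{Resonant paths.} Consider a path of configurations in which each step $\bm n\to\bm n+\bm u$ is a move with $|\bm u\cdot\bm n|\le\delta$, where $\delta\ge1$. If its moves span a space of dimension at most $h$, then its diameter is at most $A_h\delta$, with $A_h$ depending only on $h$ and $\ell$.

We prove this by induction, starting from $A_0=0$. Take a piece of the path, from $\bm n$ to $\bm n'$, whose moves span a space $E$ of dimension $h$. Its shortest initial segment spanning $E$ has rank $h-1$ once the last step is removed. Hence $E$ has a basis of moves with $|\bm u\cdot\bm n|\le(1+\ell A_{h-1})\delta$. The Gram matrix of this basis has bounded integer entries and determinant at least one. The projection of $\bm n$ on $E$ is therefore $O(\delta)$. The shortest final segment spanning $E$ gives the same bound for $\bm n'$. Since $\bm n'-\bm n\in E$, the claim follows.

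\emph{Good configurations.} Call a set of moves connected if it is connected through overlaps of supports. Let $\mathcal G$ be the set of configurations such that
\begin{itemize}
\item $|n_j-\nb|\le4y$ for all $j$;
\item no connected set of moves of rank at least $q$ has $|\bm u\cdot\bm n|\le Aw$ for all its elements.
\end{itemize}
The constant $A$ is fixed below. A connected set of rank at least $q$ contains one of rank exactly $q$, and the latter occupies a region of bounded diameter. There are thus at most $CK$ bases to be tested with \eqref{rare}. For $q$ large, the weight of $\tilde\rho$ outside $\mathcal G$ is negligible.

\emph{We claim that a solution of \eqref{eff} initially supported on a set $\mathcal G'\subset\mathcal G$ has, up to time $t$, negligible weight on configurations farther than $A'w$ from $\mathcal G'$.} Here $A'$ is a constant and the distance is the maximum over sites.

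Expand the solution in a Dyson series in the dissipators. The dissipator of one site has norm at most $C\kappa$. For a set $\Sigma$ of sites, collect the terms of order greater than $w$ at every site of $\Sigma$. The dissipators of the other sites resum to a Lindblad evolution, which is a contraction. The collected terms therefore have norm at most $\delta_*^{|\Sigma|}$, where
\[
\delta_*=\sum_{h>w}(C\kappa t)^h/h! .
\]
By inclusion and exclusion, the terms of order greater than $w$ at some site sum to at most $(1+\delta_*)^K-1$. This is negligible, because $\kappa t\le\nb^\eta\ll w$.

In the remaining terms the ket and the bra each follow a path made of resonant moves of $Z$ and of kicks from the dissipators. The accumulated kicks are $O(w)$ at every site. Subtracting them leaves a path of moves with $|\bm u\cdot\bm n|\le\delta=Cw$, where this $C$ does not depend on $q$ or $A$.

Split the moves used up to a given step into connected clusters. Different clusters have disjoint supports, so each forms a resonant path by itself. Suppose that at some step a cluster first reaches rank $q$ or more. The new move joins at most $\ell$ older clusters, so the rank is at most $\ell q$. The path of this cluster has diameter at most $A_{\ell q}\delta$. All its moves then obey $|\bm u\cdot\bm n|\le(1+\ell A_{\ell q})\delta$ at the initial configuration. We define $A$ by setting this bound equal to $Aw$, and obtain a contradiction with the definition of $\mathcal G$. All clusters thus have rank below $q$, and every site is displaced by at most $A_q\delta+Cw$. This proves the claim.

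\emph{Removal of the cutoff.} Let $\sigma(s)$ solve \eqref{eff} with $\sigma(0)=\tilde\rho$. By the claim, all its occupations lie within $5y$ of $\nb$, up to a negligible probability. The solution of the cutoff equation starting from $\rho_0$ then has all occupations within $20y$ of $\nb$, in the same sense.

On such configurations the true and the cutoff generators coincide. Elsewhere their difference is bounded by a polynomial factor times a power of $N$, whose moments are polynomial. By Duhamel's formula and the Cauchy--Schwarz inequality, the two solutions are negligibly close. On the same configurations the observable equals $T_{\bm v}(1+O(y/\nb))$. Together with \eqref{loc} this gives
\begin{equation}
G(t)=\Tr\,T_{\bm v}\sigma(t)+O(\mu+y/\nb).\label{red}
\end{equation}

\subsection{Evolution of the shift}

Define the dressed frequency
\[
\Omega(\bm n)=\omega_{\bm v}(\bm n)+D(\bm n+\bm v)-D(\bm n).
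\]
It depends on a bounded set $Y$ of sites, which we take to contain $X$ and its neighbors. Let $\nu_j(s)$ be independent processes that start at zero and jump by $m$ at the rate $\kappa_m$. Put
\[
g_s(\bm n)=\mathbb E_{\bm\nu}\exp\Big[i\int_0^s\Omega(\bm n-\bm\nu(s'))\,ds'\Big].
\]
This function depends only on $Y$. It obeys $|g_s|\le1$, $g_0=1$ and
\begin{equation}
\partial_sg_s=i\Omega g_s+\sum_{j,m}\kappa_m\big[g_s(\bm n-m\bm e_j)-g_s(\bm n)\big].\label{fk}
\end{equation}

Let $\mathcal G'$ be the part of $\mathcal G$ where $|\bm u\cdot\bm n|\ge(\ell A'+4)w$ for the move of every term of $Z$ that involves a site of $Y$. There are boundedly many such moves. By \eqref{rare} for a single move, projecting $\tilde\rho$ on $\mathcal G'$ changes it by $O(\nb^{-\eta/8})$ in trace norm. Let $\sigma'(s)$ be the solution of \eqref{eff} starting from the projected state. Up to a negligible weight, it stays where these moves have $|\bm u\cdot\bm n|\ge4w$ and all occupations are within $5y$ of $\nb$.

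We differentiate $\Tr[T_{\bm v}g_{t-s}\sigma'(s)]$ with respect to $s$. There are three contributions from \eqref{eff}.
\begin{itemize}
\item The operator $H_0+D$ gives exactly the first term of \eqref{fk}.
\item The terms of $Z$ that avoid $Y$ commute with $T_{\bm v}g_{t-s}$. For the others the commutator vanishes on the configurations just described. So $Z$ contributes negligibly.
\item Only the dissipators of boundedly many sites near $Y$ contribute. For them $L_{jm}$ acts as $T_{-m\bm e_j}+O(\mu+y/\nb)$, which gives the second term of \eqref{fk}.
\end{itemize}
The derivative is therefore $O(\kappa(\mu+y/\nb))$ plus a negligible term. We integrate and use \eqref{red}. For small $\eta$ the result is
\[
G(t)=\Tr[T_{\bm v}g_t\tilde\rho]+O(\nb^{-\eta/8}).
\]
By \eqref{loc} and (P3), the factor $T_{\bm v}$ can be dropped at the cost $O(\mu+\nb^{-1/2})$. Then \eqref{tv} yields
\begin{equation}
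G(t)=\langle g_t(\bm n)\rangle_0+O(\nb^{-\eta/8}).\label{gt}
\end{equation}

\subsection{The phase}\label{a:phase}

For $\bm v=0$ we have $g_t=1$ and \eqref{main} follows. Let $\bm v\ne0$. Call a configuration regular if $|n_j-\nb|\le y$ on $Y$ and $|n_j-n_k|\ge4w$ on the bonds touching $X$. By (P1) and (P2) this fails with probability $O(\nb^{-\eta})$. We may also assume $\nu_j(t)\le\nb^{2\eta}$ on $Y$, since this fails with negligible probability.

Fix such a history $\bm\nu$. At real points within $w/4$ of a regular configuration, Eq.~\eqref{djk} gives
\begin{equation}
\int_0^t\Omega(\bm n-\bm\nu(s))\,ds=t\omega_{\bm v}(\bm n)-\int_0^t\bm v\cdot\bm\nu(s)\,ds-\tau\big[\Phi_{\bm v}(\bm x)+\zeta(\bm x)\big].\label{phase}
\end{equation}
The remainder $\zeta$ has two sources. The subleading parts of \eqref{djk} and the displacement by $\bm\nu$ give $\nb^{-1/2}$ times a fixed power of $\nb^\eta$. The operator $D'$ gives $O(tw\mu^3/\tau)=O(J\nb^{5\eta})$. Each derivative in $\bm x$ costs a further fixed power of $\nb^\eta$. Thus, for derivatives of order at most $2/\epsilon+4$,
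\[
|\partial^\alpha\Phi_{\bm v}|\le\nb^{C_1\eta},\qquad|\partial^\alpha\zeta|\le\nb^{-\epsilon+C_1\eta}.
\]
The exponents $C_1,C_2,C_3$ used here and below do not depend on $\eta$.

If $\tau\le\nb^{\epsilon/2}$ and $\eta$ is small, then $\tau\zeta=O(\nb^{-\eta})$. The average of $\exp(-i\int_0^t\bm v\cdot\bm\nu\,ds)$ over the Poisson jumps is $\Theta_{\bm v}(t)$. Hence \eqref{gt} gives \eqref{main}.

It remains to treat $\tau>\nb^{\epsilon/2}$. We show that both expressions in \eqref{main} are then $O(\nb^{-\eta/8})$, at every time. Let $h\ge2$ be the least integer with $\tau\nb^{-h/2}\le\nb^{-1/4}$. Then $h\le2/\epsilon+3$ and $\tau\nb^{-h/2}\ge\nb^{-1+\epsilon/2}$.

Since the original lattice is connected, some bond has $v_j\ne v_k$. Put $\bm e=\bm e_j-\bm e_k$. The derivative $\partial_{\bm e}^h\Phi_{\bm v}$ has a pole at $x_j=x_k$ that no other bond cancels. Its numerator is therefore a nonzero polynomial in the differences of the $x$'s, taken from a finite list independent of $\eta$.

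Such a polynomial, of degree $h'\ge1$, keeps its full degree along some integer direction. On each line in that direction its modulus is below $\delta$ on boundedly many intervals, of total length $O(\delta^{1/h'})$. Counting lattice points and using (P2), we find that the regular configurations where this happens have probability at most
\[
\nb^{C_3\eta}\big(\delta^{1/h'}+\nb^{-1/2}\big).
\]
A constant numerator needs no such estimate. The denominator is at most a fixed power of $\nb^\eta$. Hence $|\partial_{\bm e}^h\Phi_{\bm v}|\ge\nb^{-C_2\eta}$, except with probability $O(\nb^{-\eta})$.

Let $I=\lfloor\nb^{1/2-(C_1+C_2+2)\eta}\rfloor$. By (P3), averaging a bounded function over the shifts $\bm n+u\bm e$, $0\le u<I$, changes its expectation by $O(I\nb^{-1/2})=O(\nb^{-\eta})$. Along such a segment the $h$th derivative in $u$ of the phase \eqref{phase}, with or without $\zeta$, has modulus between $\delta_0$ and $\Delta\delta_0$, where
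\[
\delta_0=\tfrac12\tau\nb^{-h/2-C_2\eta},\qquad\Delta=C\nb^{(C_1+C_2)\eta}.
\]
For a phase $\varphi$ with this property, van der Corput's theorem (Theorems 5.9, 5.11 and 5.13 of \cite{titchmarsh}) gives
\[
\Big|\frac1I\sum_{u=0}^{I-1}e^{i\varphi(u)}\Big|\le C\big[\Delta\,\delta_0^{\vartheta}+(I^2\delta_0)^{-\vartheta}\big],\qquad\vartheta=\frac1{2^h-2}.
\]
For small $\eta$ we have $\delta_0\le\nb^{-1/4}$ and $I^2\delta_0\ge\nb^{\epsilon/4}$, so the right side is $O(\nb^{-\eta})$. Thus $\langle g_t\rangle_0$ and the average in \eqref{main} are both $O(\nb^{-\eta})$. Together with \eqref{gt} and $|\Theta_{\bm v}|\le1$, this completes the proof of \eqref{main}, with $c=\eta/8$.

\end{document}
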